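\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,braket}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Hamiltonians for all solvable six-vertex models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brubaker and Schultz wrote the transfer matrices of certain free-fermionic six-vertex models as exponentials of Hamiltonians on Fock space, and Hardt showed that the usual current operators reach nothing beyond the free-fermion point. We remove the free-fermion hypothesis by deforming the currents. We construct an explicit two-parameter family of Heisenberg actions on Fock space for which the transfer matrix of an arbitrary six-vertex row is the exponential of the same superalgebra Hamiltonian as before. The other three side boundary conditions give vertex operators for the same action. Consequently, a model whose weights depend only on the row has a Hamiltonian if and only if it is solvable. We also extend Tokuyama's factorization and the Jacobi-Trudi identity to every anisotropy, and we allow column parameters.
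\end{abstract}

\maketitle

\section{Overview}

The Boson-Fermion correspondence identifies the span of all partitions with the ring of symmetric functions, by means of an action of the Heisenberg algebra. The generators $J_q$ of this action are called currents, and linear combinations of the positive currents are called Hamiltonians. The exponential of a Hamiltonian is sometimes the row transfer matrix of a lattice model. This happens for the five-vertex model behind Schur polynomials \cite{ZJ}. Brubaker and Schultz \cite{BS} proved that it also happens for the $\Delta$ and $\Gamma$ ice of \cite{BBF}, with a Hamiltonian whose coefficients are supersymmetric power sums, and they deduced Tokuyama's formula \cite{Tok}.

Their theorem has since been extended across the free-fermionic six-vertex models. Korff \cite{Korff} connected it with Hecke characters, and Hardt \cite{Hardt} treated all free-fermionic row weights. Bump, Hardt and Scrimshaw \cite{BHS} added the column parameters of \cite{ABPW,Nap}. The versions for models with charge \cite{BBBG,Hardt} need a generalized free-fermion condition. Hardt also proved that, for the usual currents, the free-fermion condition is necessary, and he left open whether Hamiltonians and solvability are related more generally. Most solvable six-vertex models, among them square ice, are not free-fermionic.

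We show that the obstruction lies only in the choice of currents. A row of ice has two invariants $\delta$ and $\kappa$, and it is free-fermionic when $\delta=0$. For every $\delta$ and $\kappa$ we write down currents with matrix entries in $\Z[\delta,\kappa]$ and prove that they satisfy the Heisenberg relations. With these currents the formula of Brubaker and Schultz holds for every row, with no change in the coefficients of the Hamiltonian (Theorem~\ref{th:one}). The same theorem expresses the rows with the other three side boundaries, including the domain wall boundary, through the same currents. It follows that having a Hamiltonian is equivalent to being solvable, and that a single change of basis carries all the transfer matrices of a solvable model to free-fermionic ones (Corollary~\ref{cor:iff}).

The resulting $\tau$-functions form a basis of the symmetric functions. Theorem~\ref{th:two} says that the partition function with domain wall type boundary is Izergin's determinant \cite{Iz} times an element of the dual basis. At $\delta=0$ this is Tokuyama's formula. Column parameters are treated in Section~\ref{sec:col}, and an appendix gives the Jacobi-Trudi identity. We prove the equivalence with solvability only for weights that do not depend on the column; with column parameters we prove existence.

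Several ingredients are known in other forms. The positive currents come from the highest weight transfer operators of Prosen, Ilievski and Popkov \cite{PIP}, and they are coefficients of the quasi-local charges of the XXZ chain studied by Prosen and Ilievski \cite{PI}. That paper computes their commutator with the XXZ Hamiltonian on a finite chain and conjectures an additivity property that corresponds to \eqref{eq:W} below. Commuting operators of this kind also describe multiplication by Chern classes in the motivic Chern and Segre bases of a Grassmannian \cite{FGSX,KZJ}. The negative currents are the usual local charges of the chain. Our commutation relation is the infinite volume form of a relation from the algebraic Bethe ansatz \cite{KBI}, and is close to Borodin's skew Cauchy identity \cite{Bor}. The principle that Cauchy identities and Heisenberg actions go together is Lam's \cite{Lam}. At $\kappa=0$ the model has five vertices and produces Grothendieck polynomials \cite{MS}, which have a fermionic description due to Iwao \cite{Iwao}. What is new here is that, on Fock space, the two families of charges together form one irreducible Heisenberg representation, and that this representation governs every row of the six-vertex model.

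\section{Preliminaries and statement of results}

\subsection{Fock space and rows of ice}

A Maya diagram is a set $P\subset\Z$ of occupied sites that contains all sufficiently negative integers and no sufficiently positive ones. Our site $j$ is the position $j-\frac12$ of \cite{BS}. Fock space $\F$ has a basis $\ket{P}$ indexed by Maya diagrams, with dual basis $\bra{P}$. Each $P$ equals $\{\lambda_i-i+\ell+1: i\ge1\}$ for a unique partition $\lambda$ and charge $\ell\in\Z$. We then write $\ket{P}=\ket{\lambda;\ell}$, and we abbreviate $\ket{\lambda;0}$ to $\ket{\lambda}$. Let $\F_\ell$ be the subspace of charge $\ell$, and let $\Sigma$ be the shift $\ket{\lambda;\ell}\mapsto\ket{\lambda;\ell+1}$. The creation operator $\psi^*_k$ sends $\ket P$ to $\ket{P\cup\{k\}}$ if $k>\max P$ and to $0$ if $k\in P$; no other case will arise. For the ring $\Lambda$ of symmetric functions over $\C$ we follow \cite{Mac}.

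In the six-vertex model each edge has label $0$ or $1$, and the edges labeled $1$ form paths that travel down and to the left. We record a vertex by its top, bottom, left and right labels $(\mathsf t,\mathsf b;\mathsf l,\mathsf r)$. A \emph{row} $(x,y,c)$ has the weights
\begin{equation}\label{eq:six}
\begin{array}{|c|c|c|c|c|c|}\hline
(0,0;0,0)&(1,1;0,0)&(0,0;1,1)&(1,1;1,1)&(1,0;1,0)&(0,1;0,1)\\ \hline
1&1&x&y&c&1\\ \hline
\end{array}
\end{equation}
We always list six weights in this order. Any six weights whose first, second and last members are nonzero can be brought to this form: divide by the first or the second weight according to the bottom label, and move a factor between the last two vertices. The \emph{invariants} of the row are
\[
\delta=x+y-c,\qquad \kappa=xy .
\]
Baxter's anisotropy \cite{Bax} is $\delta/(2\sqrt\kappa)$. The $\Delta$ weights used in \cite{BS} are the rows $(x,tx,(1+t)x)$, which have $\delta=0$.

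A finite interval $I\subset\Z$ is a \emph{window} for $P$ if $P$ contains every site to the left of $I$ and none to the right. Let $\F_I\cong(\C^2)^{\otimes I}$ be the span of these $\ket P$. Given $P$ and $Q$, choose a common window and form one row of vertices on it, with top boundary $P$ and bottom boundary $Q$. Define
\[
\braket{Q|A|P},\qquad \braket{Q|B|P},\qquad \braket{Q|C|P},\qquad \braket{Q|D|P}
\]
to be its weight when the left and right boundary labels are $(0,0)$, $(0,1)$, $(1,0)$ and $(1,1)$ respectively, normalized as follows. If the left label is $1$, divide by $y$ for each occupied bottom edge. If the right label is $1$, divide by $x$ for each empty bottom edge. The result does not depend on the window. We call $A=A(x,y,c)$ the \emph{transfer matrix}. It is an operator on $\F$, while the other three matrices may have infinitely many nonzero entries in a column.

\subsection{Deformed currents and their $\tau$-functions}

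Fix $\delta,\kappa\in\C$ and put
\[
S(u,v)=1-\delta v+\kappa uv,\qquad \gamma(w)=S(w,w)=1-\delta w+\kappa w^2 .
\]

\begin{definition}\label{def:J}
For parameters $X,Y$, let $[k],a_k,b_k,d_k$ $(k\ge0)$ be the solutions of the recurrence $f_{k+1}=\delta f_k-\kappa f_{k-1}$ with
\begin{align*}
[0]&=0, & a_0&=1, & b_0&=1, & d_0&=X-Y,\\
[1]&=1, & a_1&=X, & b_1&=\delta-Y, & d_1&=X(\delta-Y)-\kappa .
\end{align*}
Allow horizontal edges to carry any label $k\ge0$, with weights
\begin{equation}\label{eq:fused}
\begin{array}{|c|c|c|c|}\hline
(0,0;k,k)&(1,1;k,k)&(1,0;k+1,k)&(0,1;k,k+1)\\ \hline
a_k&b_k&d_k&[k+1]\\ \hline
\end{array}
\end{equation}
Let $\braket{Q|W(X,Y)|P}$ be the weight of the row with top $P$, bottom $Q$ and both side labels $0$. Next, define a power series $\Gamma_-(w)$ of charge-preserving operators by
\begin{equation}\label{eq:Gm}
\braket{\mu;\ell|\Gamma_-(w)|\lambda;\ell}=
\begin{cases}
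w^{|\mu\setminus\lambda|}(\kappa w)^{|\lambda\setminus\mu|}\gamma(w)^{m}&\text{if }\mu_i+1\ge\lambda_i\ge\mu_{i+1}\text{ for all }i,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Here $\mu\setminus\lambda$ is the set difference of Young diagrams, and $m$ counts the $i$ with $\mu_i\ge\lambda_i>\mu_{i+1}$. The \emph{deformed currents} are given by
\begin{equation}\label{eq:J}
\sum_{q\ge1}J_qX^{q-1}=\frac{\partial W(X,Y)}{\partial X}\Big|_{Y=X},\qquad
\sum_{q\ge1}\frac{w^q}{q}J_{-q}=\log\Gamma_-(w).
\end{equation}
Finally, put $\Gamma_+(z)=\exp\sum_{q\ge1}z^qJ_q/q$, and
\[
\phi(x;c)=\sum_{q\ge1}\frac{x^q-(x-c)^q}{q}\,J_q .
\]
\end{definition}

All these operators commute with $\Sigma$. For $c=(1+t)x$ the coefficients of $\phi$ are $\frac1q(1-(-t)^q)x^q$, which are exactly those of the operator $\phi_+(x;t)$ in \cite{BS}.

\begin{theorem}\label{th:one}
Let $\delta$ and $\kappa$ be arbitrary.

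\textup{(a)} The commutator $[J_m,J_n]$ is $m$ if $m+n=0$, and is $0$ otherwise. Each $\F_\ell$ is irreducible under this action, with highest weight vector $\ket{\emptyset;\ell}$. For $q\ge1$, the current $J_q$ lowers the size of a partition by at least $q$, and the part that lowers it by exactly $q$ is the usual current.

\textup{(b)} Let $(x,y,c)$ be any row with invariants $\delta,\kappa$, and put $X=x$, $Y=x-c$. Then
\[
A=e^{\phi(x;c)}=\Gamma_+(X)\,\Gamma_+(Y)^{-1}.
\]

\textup{(c)} For the same row,
\begin{align*}
B&=\Sigma\,\Gamma_-(1/X) &&\text{if }x\ne0,\\
C&=-Y\,\Sigma^{-1}\,\Gamma_-(1/Y)^{-1} &&\text{if }yY\neq0,\\
D&=\left[\frac{S(u,v)}{\gamma(v)}\,\Gamma_-(u)\Gamma_-(v)^{-1}\right]_{u=1/X,\ v=1/Y}\Gamma_+(X)^{-1}\Gamma_+(Y) &&\text{if }xycY\ne0 .
\end{align*}
Here each matrix entry of $\Gamma_-$, of $\Gamma_-^{-1}$ and of the bracket is the expansion of a rational function that is regular at the indicated point, and it is evaluated there.
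\end{theorem}

There is no freedom in the positive currents. As the row varies with $\delta$ and $\kappa$ fixed, the functions $x^q-(x-c)^q=x^q-(\delta-\kappa/x)^q$ are linearly independent, so the $J_q$ with $q\geq1$ can be read off from $\log A$.

Let $H[t]=\sum_{q\ge1}t_qJ_q$, where $t_q=p_q/q\in\Lambda$, and define the $\tau$-functions
\[
G_\lambda=\braket{\emptyset|e^{H[t]}|\lambda}\in\Lambda .
\]
By part (a), $G_\lambda$ is $s_\lambda$ plus terms of lower degree. So the $G_\lambda$ form a basis of $\Lambda$, and there is a dual basis $G^*_\lambda$ for the Hall inner product. Each $G^*_\lambda$ is a symmetric power series with lowest term $s_\lambda$.

\begin{theorem}\label{th:two}
Let $x_1,\dots,x_n$ be indeterminates and put $c_i=x_i+\kappa/x_i-\delta$. Let $\lambda$ have at most $n$ parts, and let $N\ge\lambda_1+n$. Then, as formal Laurent series in the $x_i^{-1}$,
\begin{multline*}
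\Braket{\lambda;n|\prod_{i=1}^n\left[e^{\phi(x_i;c_i)}\psi^*_{N+1}\right]|\emptyset}\\
=\prod_{i=1}^nx_i^{N-n+i-1}\cdot
\frac{\det_{1\le i,j\le n}\left(x_i^j-(x_i-c_i)^j\right)}{\prod_{i<j}(x_j-x_i)}\cdot
G^*_\lambda(x_1^{-1},\dots,x_n^{-1}),
\end{multline*}
where the factor with $i=n$ acts first. If $\delta=0$ then $G^*_\lambda=s_\lambda$. The series $G^*_\lambda(w_1,\dots,w_n)$ are polynomials for all $\lambda$ and $n$ if and only if $\delta\kappa=0$.
\end{theorem}

By Theorem~\ref{th:one}, the left side is $c_1\cdots c_n$ times the partition function of an $n\times N$ grid in which a path enters each row from the right and the paths leave the bottom at the sites $\lambda_i+n-i+1$. For $\delta=0$ it is the transpose of the second bra-ket in \cite[Theorem 2]{BS}, with the variables inverted.

\section{Pictorial representations for the deformed currents}\label{sec:pic}

The rows in Definition~\ref{def:J} are easiest to read from Young diagrams. A row with top $\ket\lambda$, bottom $\ket\mu$ and side labels $0$ exists exactly when $\mu\subseteq\lambda$. Its horizontal edges correspond to the diagonals of $\lambda/\mu$, and the label of an edge is the number of boxes on its diagonal. Each connected component of $\lambda/\mu$ contributes one factor $d_0=X-Y$. Hence $J(X)=\sum_{q\ge1}J_qX^{q-1}$ removes a single connected skew shape. Its weight is obtained by omitting that factor and setting $Y=X$.

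A ribbon with $i+1$ columns and $j+1$ rows receives the weight $X^i(\delta-X)^j$. Every other connected shape has a diagonal with two boxes, so its weight is divisible by $[2]=\delta$. For $\delta=0$ we are left with the Murnaghan-Nakayama rule. Thus \emph{for $\delta=0$ the positive currents are the usual ones, whatever $\kappa$ is}, and then $G_\lambda=s_\lambda$.

The $2\times2$ square has labels $0,1,2,1,0$ and weight $d_0d_1[2][1]$ in $W$. So, for example,
\[
J(X)\ket{22}=\ket{21}+X\ket{2}+(\delta-X)\ket{11}+X(\delta-X)\ket{1}+\delta(\delta X-X^2-\kappa)\ket{\emptyset}.
\]
The coefficient of $w$ in \eqref{eq:Gm} is
\[
J_{-1}=(\text{add a box})+\kappa\,(\text{remove a box})-\delta\,(\text{number of removable boxes}).
\]
For $\kappa=1$ this is the XXZ Hamiltonian, up to a constant. As a check on Theorem~\ref{th:one}(a), consider $\braket{\emptyset|[J_1,J_{-1}]|21}$. We have $J_1\ket{21}=\ket2+\ket{11}$, which $\bra\emptyset J_{-1}$ kills. In the other order,
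\[
J_{-1}\ket{21}=\ket{31}+\ket{22}+\ket{211}+\kappa\ket2+\kappa\ket{11}-2\delta\ket{21}.
\]
Only two terms survive $\bra\emptyset J_1$. The column $(1,1)$ gives $\kappa\delta$ and the square gives $-\delta\kappa$. So the shapes that are not ribbons are needed for the Heisenberg relations, although they never occur in a row of ice.

The first $\tau$-functions that differ from Schur functions include
\[
G_{11}=s_{11}+\delta s_1,\qquad G_{21}=s_{21}+\delta s_2,\qquad G_{22}=s_{22}+\delta s_{21}+\delta^2s_2-\delta\kappa s_1 .
\]
We will see in \eqref{eq:W} that $\Gamma_+(z)=W(z,0)$. Therefore $G_\lambda(z_1,\dots,z_n)$ is a sum, over reverse plane partitions of shape $\lambda$, of products of the weights \eqref{eq:fused}. For $(\delta,\kappa)=(1,0)$ it is the dual Grothendieck polynomial of \cite{LP}.

\section{A connection to solvable ice models}

We first match Definition~\ref{def:J} with rows of ice.

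\begin{lemma}\label{lem:dict}
If the row $(x,y,c)$ has invariants $\delta,\kappa$, then $A=W(x,x-c)$. If moreover $x\neq0$, then $B=\Sigma\,\Gamma_-(1/x)$.
\end{lemma}

\begin{proof}
For $X=x$ and $Y=x-c$ we have $a_1=x$, $b_1=y$, $d_0=c$ and $d_1=0$. A row with a label greater than $1$ contains a vertex of weight $d_1$, so it contributes nothing. On the remaining vertices \eqref{eq:fused} agrees with \eqref{eq:six}.

Put $w=1/x$. The normalization of $B$ replaces \eqref{eq:six} by
\begin{equation}\label{eq:Bwt}
w,\quad 1,\quad 1,\quad \kappa w,\quad \gamma(w),\quad 1 .
\end{equation}
Let the top and bottom particles be $P_i=\lambda_i-i+\ell+1$ and $Q_i=\mu_i-i+\ell+2$. One path runs from the right boundary to $Q_1$, and the others run from $P_i$ to $Q_{i+1}$. The row is admissible when $Q_i\ge P_i\ge Q_{i+1}$ for all $i$, which is the condition in \eqref{eq:Gm}. The vertices of weight $w$ lie strictly between some $P_i$ and $Q_i$, so there are $|\mu\setminus\lambda|$ of them. Those of weight $\kappa w$ are the sites $P_i=Q_i$, so there are $|\lambda\setminus\mu|$. Those of weight $\gamma(w)$ are the $P_i$ with $Q_i>P_i>Q_{i+1}$, so there are $m$.
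\end{proof}

\begin{example*}
Take interleaving strict partitions $\lambda,\mu$ and the statistics $r,s$ in the notation of \cite[Theorem 1]{BS}. In the corresponding row $s+1$ particles move, and $r$ of them start where another one stops. Theorem~\ref{th:one}(b) therefore gives
\[
\braket{\mu|e^{\phi(x;c)}\psi_{-1/2}|\lambda}=(-1)^n\,y^{r}\,c^{\,s-r+1}\,x^{|\lambda|-|\mu|-s-1}
\]
for all $x,y,c$. The first formula of that theorem is the case $y=tx$, $c=(1+t)x$.
\end{example*}

Theorem~\ref{th:one} reaches every family of rows that could have a Hamiltonian, for any choice of currents.

\begin{corollary}\label{cor:iff}
Let $(x_i,y_i,c_i)$ be a family of rows with $c_i\ne0$, with invariants $\delta_i,\kappa_i$ and transfer matrices $A_i$. The following are equivalent.
\begin{enumerate}
\item[(i)] For some action of the Heisenberg algebra on $\F_0$, every $A_i$ is the exponential of a Hamiltonian.
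\item[(ii)] The $A_i$ commute.
\item[(iii)] Either every $\delta_i$ is zero, or all the rows have the same invariants.
\end{enumerate}
When these hold, there is one unitriangular operator $U$ on $\F_0$ such that, for all $i$, $UA_iU^{-1}$ is the free-fermionic transfer matrix $A(x_i,c_i-x_i,c_i)$.
\end{corollary}

For nonzero weights, (iii) says that the quantities $\delta_i/2$ and $\delta_i/(2\kappa_i)$ do not depend on $i$. This is the usual condition for the rows to satisfy Yang-Baxter equations \cite{Bax,BBF}. Rows with $c=0$ are excluded because their transfer matrix is the identity.

\begin{proof}
The positive currents commute, so (i) implies (ii).

Assume (ii), and take two rows $(x,y,c)$ and $(x',y',c')$. The entry $\braket{\mu|A|\lambda}$ vanishes unless every component of $\lambda/\mu$ is a ribbon, and a ribbon with $i+1$ columns and $j+1$ rows contributes $cx^iy^j$. Summing over the intermediate hook gives
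\begin{align*}
\braket{\emptyset|A'A|21}&=cxy+c'x'y'+cc'(c+x'+y'),\\
\braket{\emptyset|A'A|32}&=cc'\left(x^2y+cxx'+xx'^2+xyy'+cx'y'+x'^2y'\right).
\end{align*}
The first formula shows that $\braket{\emptyset|[A',A]|21}=cc'(\delta'-\delta)$, so $\delta=\delta'$. The second then shows that $\braket{\emptyset|[A',A]|32}=cc'\delta(\kappa-\kappa')$. This proves (iii).

Assume (iii). Theorem~\ref{th:one}(b) gives (i), since for $\delta=0$ the positive currents do not depend on $\kappa$. Finally, let $\Theta:\Lambda\to\F_0$ be the unitriangular isomorphism constructed in the proof of Theorem~\ref{th:one}. Let $U$ be $\Theta^{-1}$ followed by $s_\lambda\mapsto\ket\lambda$. Then $UJ_qU^{-1}$ is the usual current for $q\ge1$. The coefficients of $\phi(x;c)$ do not involve $y$, so the last assertion follows from Theorem~\ref{th:one}(b) applied to both rows.
\end{proof}

\section{Proofs of Theorems~\ref{th:one} and \ref{th:two}}\label{sec:proofs}

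Both theorems rest on a commutation relation between $W$ and $\Gamma_-$. We obtain it by attaching an extra column to one side of the row and moving it to the other side. This needs columns with a parameter.

Let $V$ have basis $v_0,v_1,\dots$, and define operators on $V$ by
\[
a^uv_k=a_k^uv_k,\qquad b^uv_k=b^u_kv_k,\qquad fv_k=d_kv_{k+1},\qquad ev_k=[k]v_{k-1},
\]
where $a^u_k=a_k-ua_{k+1}$ and $b^u_k=b_k-u(\delta b_k-b_{k+1})$. A vertex with column parameter $u$ is described by the operators $L^u_{\mathsf{bt}}$, which take its right label to its left label:
\[
L^u_{00}=a^u,\qquad L^u_{11}=b^u,\qquad L^u_{01}=f,\qquad L^u_{10}=\gamma(u)e .
\]
At $u=0$ these are the weights \eqref{eq:fused}. Two adjacent columns give the $4\times4$ matrix $L^u\otimes L^v$ with entries $L^u_{\mathsf{bt}}L^v_{\mathsf{b't'}}$. Let $R(u,v)$ be the operator on $\C^2\otimes\C^2$ that multiplies $\ket{00}$ and $\ket{11}$ by $S(u,v)$ and sends
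\[
\ket{10}\mapsto\gamma(v)\ket{10}+(u-v)\ket{01},\qquad
\ket{01}\mapsto\kappa(u-v)\ket{10}+\gamma(u)\ket{01}.
\]
The next lemma is the Yang-Baxter equation for a Verma module of $U_q(\mathfrak{sl}_2)$. We prove it in our coordinates, so that no value of $\delta$ or $\kappa$ is excluded.

\begin{lemma}\label{lem:ybe}
$(L^v\otimes L^u)\,R(u,v)=R(u,v)\,(L^u\otimes L^v)$.
\end{lemma}

\begin{proof}
Write $S=S(u,v)$, and index entries by (output, input). The entries $(00,00)$, $(11,11)$, $(00,11)$, $(11,00)$, $(10,01)$ and $(01,10)$ agree because diagonal operators commute. The other ten follow from the five identities below.
\begin{align*}
(10,00),\ (00,01):&& Sa^u_{k+1}-\kappa(u-v)a^u_k&=\gamma(u)a^v_{k+1},\\
(01,00),\ (00,10):&& Sa^v_k-(u-v)a^v_{k+1}&=\gamma(v)a^u_k,\\
(10,11),\ (11,01):&& Sb^v_{k+1}-\kappa(u-v)b^v_k&=\gamma(v)b^u_{k+1},\\
(01,11),\ (11,10):&& Sb^u_k-(u-v)b^u_{k+1}&=\gamma(u)b^v_k,\\
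(10,10),\ (01,01):&& [k+1]d_k-\kappa[k]d_{k-1}&=a_{k+1}b_k+a_kb_{k+1}-\delta a_kb_k .
\end{align*}
Let $z$ be the shift $(zg)_k=g_{k+1}$ on solutions of the recurrence, and let $\bar z=\delta-z$, so that $z\bar z=\kappa$. As sequences, $a^u=(1-uz)a$ and $b^u=(1-u\bar z)b$. We also have $\gamma(u)=(1-uz)(1-u\bar z)$ and
\[
S-(u-v)z=(1-uz)(1-v\bar z),\qquad Sz-\kappa(u-v)=z(1-u\bar z)(1-vz).
\]
Substituting these factorizations proves the first four identities.

For the fifth, use the symmetric form $(g,h)=g_1h_0+g_0h_1-\delta g_0h_0$ on solutions. Since $(zg,h)=g_1h_1-\kappa g_0h_0$ is also symmetric, $z$ is self-adjoint. The right side of the identity is $(z^ka,z^kb)=(z^{2k}a,b)$. The sequence $n\mapsto(z^na,b)$ solves the recurrence and begins with $d_0,d_1$, so the right side is $d_{2k}$. The left side is $(z^k[\,\cdot\,],z^kd)=([\,\cdot\,],z^{2k}d)=d_{2k}$.
\end{proof}

Fix a window $I$ with right end $N$, and give column $j\in I$ a parameter $\beta_j$. Outside Section~\ref{sec:col} we only need $\beta_j=0$. Let $W_k=W_k(X,Y)$ be the operator on $\F_I$ given by the row of vertices $L^{\beta_j}$ with left label $0$ and right label $k$. Applying $R(w,\beta_j)$ for each $j\in I$, from left to right, gives a map $\mathcal R(w):\C^2\otimes\F_I\to\F_I\otimes\C^2$. Define $B_I(w)$ and $K_I(w)$ by
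\[
\mathcal R(w)(\ket1\otimes\xi)=B_I(w)\xi\otimes\ket0+K_I(w)\xi\otimes\ket1 .
\]
Read the entry of $R(w,\beta)$ from $\ket{1-\mathsf l,\mathsf t}$ to $\ket{\mathsf b,1-\mathsf r}$ as the weight of the vertex $(\mathsf t,\mathsf b;\mathsf l,\mathsf r)$. Then $B_I$ and $K_I$ are six-vertex rows, with side labels $(0,1)$ and $(0,0)$ and with weights
\begin{equation}\label{eq:Rwt}
w-\beta_j,\quad S(w,\beta_j),\quad S(w,\beta_j),\quad \kappa(w-\beta_j),\quad \gamma(w),\quad\gamma(\beta_j).
\end{equation}
For $\beta_j=0$ these are the weights \eqref{eq:Bwt}.

\begin{lemma}\label{lem:finite}
We have $B_I(w)B_I(w')=B_I(w')B_I(w)$ and
\begin{equation}\label{eq:exch}
(1-wY)\,B_I(w)\,W_k=a^w_k\,W_k\,B_I(w)+d_k\,W_{k+1}\,K_I(w).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ybe}, $\mathcal R(w)$ intertwines the row that has an extra column $L^w$ on the left with the row that has it on the right. Take side labels $0$ and $k$, and take the component in which the extra factor $\C^2$ goes from $\ket1$ to $\ket0$. When the extra column is on the left, its top label is $1$ and its left label is $0$. It must then be the vertex $(1,1;0,0)$, of weight $b_0^w=1-wY$. When it is on the right, its bottom label is $0$ and its right label is $k$. It is then $(0,0;k,k)$ or $(1,0;k+1,k)$. This proves \eqref{eq:exch}.

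Now take $k=1$, $X=1/w'$ and $Y=\delta-\kappa w'$. Then $d_1=0$ and $a_1^w=X(1-wY)$, so $w'B_I(w)W_1=W_1B_I(w)$. For these $X,Y$, multiplying each vertex $L^{\beta_j}$ with empty bottom edge by $w'$ gives the weights \eqref{eq:Rwt} at $w'$. So $B_I(w')=w'^{\,h-1}W_1$ on states with $h$ empty sites in $I$. Since $B_I(w)$ lowers $h$ by one, the two operators commute.
\end{proof}

\begin{proposition}\label{prop:comm}
As power series in $w$ and $w'$,
\[
\Gamma_-(w)\Gamma_-(w')=\Gamma_-(w')\Gamma_-(w),\qquad
W(X,Y)\,\Gamma_-(w)=\frac{1-wY}{1-wX}\,\Gamma_-(w)\,W(X,Y).
\]
\end{proposition}

\begin{proof}
Take $\beta_j=0$. Then $W$ restricts to $W_0$ on $\F_I$, and the entries of $B_I(w)$ are entries of $\Sigma\Gamma_-(w)$ by Lemma~\ref{lem:dict}. Apply the desired identities to $\ket P$, and work modulo a fixed power of the ideal $(w,w')$. By \eqref{eq:Gm} only finitely many diagrams occur, so we may compute in any sufficiently large window. In $K_I(w)\ket P$, every vertex to the right of $\max P$ is $(0,0;0,0)$. Hence $K_I(w)\ket P$ is divisible by $w^{N-\max P}$, and the last term of \eqref{eq:exch} disappears for large $N$. Both identities now follow from Lemma~\ref{lem:finite}, the second with $k=0$.
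\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:one}]
By Proposition~\ref{prop:comm} the negative currents commute. We may therefore let $\Lambda$ act on $\F_\ell$ by $p_q\mapsto J_{-q}$. Then $h_n$ acts as the coefficient of $w^n$ in $\Gamma_-(w)$. Define $\Theta:\Lambda\to\F_\ell$ by $\Theta(g)=g\cdot\ket{\emptyset;\ell}$.

By \eqref{eq:Gm}, $\mu$ can occur in $h_n\cdot\ket{\lambda;\ell}$ only if $|\mu\setminus\lambda|+|\lambda\setminus\mu|\le n$. So $|\mu|\le|\lambda|+n$. Equality holds exactly when $\mu/\lambda$ is a horizontal strip of size $n$, and then the coefficient is $1$. Comparing with Pieri's rule, we find that $\Theta(s_\lambda)$ is $\ket{\lambda;\ell}$ plus a combination of smaller partitions. In particular $\Theta$ is bijective.

The operator $W$ fixes $\ket{\emptyset;\ell}$. By Proposition~\ref{prop:comm}, it multiplies $\Gamma_-(w_1)\cdots\Gamma_-(w_n)\ket{\emptyset;\ell}$ by
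\[
\prod_{i=1}^n\frac{1-w_iY}{1-w_iX}=\exp\sum_{q\ge1}\frac{X^q-Y^q}{q}\,(w_1^q+\dots+w_n^q).
\]
The coefficients of these vectors span $\F_\ell$. Hence $\Theta^{-1}W\Theta$ is the substitution $p_q\mapsto p_q+X^q-Y^q$, which is $\exp\sum_q(X^q-Y^q)\,\partial/\partial p_q$. Differentiating as in \eqref{eq:J} gives
\[
\Theta^{-1}J_q\Theta=q\frac{\partial}{\partial p_q},\qquad \Theta^{-1}J_{-q}\Theta=p_q\qquad(q\ge1).
\]
This is the standard irreducible representation of the Heisenberg algebra. Since $\Theta$ is unitriangular, part (a) follows. We have also shown, for all $X$ and $Y$, that
\begin{equation}\label{eq:W}
W(X,Y)=\exp\sum_{q\ge1}\frac{X^q-Y^q}{q}J_q=\Gamma_+(X)\Gamma_+(Y)^{-1}.
\end{equation}
Lemma~\ref{lem:dict} now gives part (b) and the formula for $B$.

We turn to $C$. Direct multiplication gives $R(0,v)R(v,0)=1-\delta v$. Read the entry of $R(0,v)/(1-\delta v)$ from $\ket{\mathsf t,\mathsf r}$ to $\ket{\mathsf l,\mathsf b}$ as a vertex weight. Then the four components of $\mathcal R(v)^{-1}$ are six-vertex rows with weights
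\begin{equation}\label{eq:Cwt}
1,\quad \frac{-v}{1-\delta v},\quad \frac{-\kappa v}{1-\delta v},\quad 1,\quad\frac{\gamma(v)}{1-\delta v},\quad\frac1{1-\delta v}.
\end{equation}
Let $C'(v)$ be the one with side labels $(1,0)$. Its entries do not depend on the window. One component of $\mathcal R^{-1}\mathcal R=1$ reads $C'B_I+D'K_I=1$ on $\F_I$, where the entries of $D'$ are power series in $v$. Enlarging $I$ as in Proposition~\ref{prop:comm} removes the second term. Thus $C'(v)=\Sigma^{-1}\Gamma_-(v)^{-1}$.

At $v=1/Y$ we have $1-\delta v=-y/Y$ and $\gamma(v)=yc/Y^2$, so \eqref{eq:Cwt} becomes
\begin{equation}\label{eq:Cwt2}
1,\quad 1/y,\quad x,\quad 1,\quad -c/Y,\quad -Y/y .
\end{equation}
The normalized weights of $C$ are $1,1/y,x,1,c,1/y$. In a row with side labels $(1,0)$, the fifth vertex occurs once more often than the sixth. Therefore $C=-YC'(1/Y)$.

Finally we treat $D$. The entry $\braket{Q|\Gamma_-(u)\Gamma_-(v)^{-1}|P}$ is the partition function of two infinite rows. The upper row has weights \eqref{eq:Cwt} and side labels $(1,0)$. The lower row has weights \eqref{eq:Bwt} at $w=u$ and side labels $(0,1)$. Let $I$ be a window for $P$ and $Q$. To the right of $I$, every vertex is forced and has weight $1$. To the left of $I$, the top and bottom boundaries are full, so the horizontal labels of the two rows add up to $1$. There the label $1$ changes rows exactly at an empty middle edge, and it then passes from the lower row to the upper row as we move left.

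There are thus two cases. If the upper row has label $1$ at the left end of $I$, then everything further left is forced and has weight $1$. Otherwise exactly one middle edge to the left of $I$ is empty. Summing over the number $k$ of sites between that edge and $I$ gives
\[
\frac{\gamma(v)}{1-\delta v}\sum_{k\ge0}\left(\frac{-\kappa uv}{1-\delta v}\right)^k=\frac{\gamma(v)}{S(u,v)} .
\]
It follows that
\[
\frac{S(u,v)}{\gamma(v)}\braket{Q|\Gamma_-(u)\Gamma_-(v)^{-1}|P}=\frac{S(u,v)}{\gamma(v)}Z'+Z'' .
\]
Here $Z',Z''\in\C[u,v,(1-\delta v)^{-1}]$ are two-row partition functions on $I$, and in $Z''$ the side labels are $(0,0)$ above and $(1,1)$ below. At $u=1/X$, $v=1/Y$ we have $S(u,v)=0$, while $\gamma(v)$ and $1-\delta v$ are nonzero. Let $n=|P\cap I|$. By \eqref{eq:Cwt2} the upper row of $Z''$ becomes $y^{-n}A$, and by \eqref{eq:Bwt} the lower row becomes $y^nD$. So the bracket in part (c) equals $DA$. Multiplying on the right by $A^{-1}$ finishes the proof.
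\end{proof}

For Theorem~\ref{th:two}, put $Z_\lambda(w)=\braket{\lambda|\Gamma_-(w_1)\cdots\Gamma_-(w_n)|\emptyset}$. The next formula is the Bethe wave function of the model (see \cite{KBI,Bor}). We include a short proof in our normalization.

\begin{lemma}\label{lem:bethe}
If $\lambda$ has at most $n$ parts, then
\[
Z_\lambda(w)=\sum_{\sigma\in S_n}\ \prod_{i=1}^nw_{\sigma(i)}^{\lambda_i+n-i}\prod_{i<j}\frac{S(w_{\sigma(i)},w_{\sigma(j)})}{w_{\sigma(i)}-w_{\sigma(j)}} .
\]
\end{lemma}

\begin{proof}
Write $B(u)=\Sigma\Gamma_-(u)$ and $Z(Q;w)=\braket{Q|B(w_1)\cdots B(w_n)|\emptyset}$. For $k>\max Q$, write $Q^k=Q\cup\{k\}$. It suffices to prove, for $Q$ of charge $n-1$, that
\begin{equation}\label{eq:peel}
Z(Q^k;w)=\sum_{i=1}^nw_i^{k-1}E_i,\qquad E_i=Z(Q;w\setminus w_i)\prod_{j\ne i}\frac{S(w_i,w_j)}{w_i-w_j},
\end{equation}
since the lemma follows by removing the $n$ highest particles in turn. For $n=1$, \eqref{eq:peel} is immediate from \eqref{eq:Gm}. For the inductive step we use
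\[
\left(\bra{Q^{k+1}}-u\bra{Q^k}\right)B(u)=\sum_P\braket{Q|B(u)|P}\left(\kappa u\bra{P^{k+1}}+(1-\delta u)\bra{P^k}\right),
\]
in which only diagrams with $\max P\le\max Q$ occur. To check this, apply both sides to $\ket{P'}$ and read \eqref{eq:Bwt} at the sites $k$ and $k+1$. If $\max P'<k$, the two terms on the left cancel. If $\max P'=k$, they give the factor $\gamma(u)-\kappa u^2=1-\delta u$. If $\max P'=k+1$, they give $\kappa u$. If $\max P'>k+1$, both vanish.

Take $u=w_1$ and $n\ge2$. By induction,
\[
Z(Q^{k+1};w)-w_1Z(Q^k;w)=\sum_{i\ge2}(w_i-w_1)w_i^{k-1}E_i .
\]
Hence \eqref{eq:peel} holds with some rational function $E$, independent of $k$, in place of $E_1$. The left side of \eqref{eq:peel} is symmetric by Proposition~\ref{prop:comm}, and the sequences $k\mapsto w_i^k$ are linearly independent over $\C(w_1,\dots,w_n)$. Exchanging $w_1$ and $w_2$ therefore shows that $E=E_1$.
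\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
Put $w_i=1/x_i$, $X_i=x_i$ and $Y_i=x_i-c_i=\delta-\kappa w_i$. By Theorem~\ref{th:one}(b), each $e^{\phi(x_i;c_i)}$ is a transfer matrix. A state in which site $N+1$ stays occupied is killed by the next $\psi^*_{N+1}$ or by the bra. So the vertex at $N+1$ has weight $c_i$, and the rest of the row has side labels $(0,1)$. The bottom of the $i$th row has $N-n+i-1$ empty sites up to $N$. By the formula for $B$, the left side of the theorem is
\[
Z_\lambda(w)\prod_{i=1}^nc_ix_i^{N-n+i-1}.
\]

Let $h(w)=\sum_kh_kw^k=\exp\sum_qt_qw^q$. The Heisenberg relations give
\begin{equation}\label{eq:eig}
e^{H[t]}\,\Gamma_-(w_1)\cdots\Gamma_-(w_n)\ket\emptyset=\prod_ih(w_i)\cdot\Gamma_-(w_1)\cdots\Gamma_-(w_n)\ket\emptyset .
\end{equation}
Apply $\bra\emptyset$ and use the Cauchy identity for the dual bases $G_\lambda,G^*_\lambda$:
\[
\sum_\lambda G_\lambda\,Z_\lambda(w)=Z_\emptyset(w)\prod_ih(w_i)=Z_\emptyset(w)\sum_\lambda G_\lambda\,G^*_\lambda(w).
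\]
Thus $Z_\lambda=Z_\emptyset\,G^*_\lambda(w)$.

Since $S(w_i,w_j)=w_j(X_j-Y_i)$ and $c_i=X_i-Y_i$, Lemma~\ref{lem:bethe} gives
\[
c_1\cdots c_n\,Z_\emptyset(w)\prod_{i<j}(X_j-X_i)=\sum_{\sigma\in S_n}\sgn(\sigma)\prod_{i\le j}\left(X_{\sigma(j)}-Y_{\sigma(i)}\right).
\]
The right side equals $\det(X_i^j-Y_i^j)$, by an identity of Aigner, Fischer, Konvalinka, Nadeau and Tewari \cite{AFKNT}. To recall why, let $g(z)=\prod_k(z-Y_k)$. The terms with $\sigma(n)=i$ share the factor $g(X_i)=g(X_i)-g(Y_i)$. As $g$ is monic of degree $n$, column operations turn the last column of the determinant into these factors. Expanding along that column gives the identity by induction. This proves the formula.

For $\delta=0$ we saw in Section~\ref{sec:pic} that $G_\lambda=s_\lambda$, so $G^*_\lambda=s_\lambda$. For $\kappa=0$, \eqref{eq:Gm} gives $Z_\emptyset=1$, so $G^*_\lambda(w)=Z_\lambda(w)$ is a polynomial. In general, Lemma~\ref{lem:bethe} gives
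\[
G^*_{(1)}(w_1,w_2)=w_1+w_2-\frac{\delta w_1w_2}{1+\kappa w_1w_2},
\]
which is not a polynomial when $\delta\kappa\ne0$.
\end{proof}

\section{Models with column parameters}\label{sec:col}

Hamiltonians for free-fermionic models with column parameters were found in \cite{BHS}. We now do the same at arbitrary anisotropy. Give each column $j\in\Z$ a parameter $\beta_j$. For a row $(x,y,c)$ with invariants $\delta,\kappa$, and with $X=x$ and $Y=x-c$, the vertex $L^{\beta_j}$ has the weights
\begin{equation}\label{eq:inhom}
1-\beta_jX,\quad 1-\beta_jY,\quad x(1-\beta_jY),\quad y(1-\beta_jX),\quad c,\quad \gamma(\beta_j).
\end{equation}
These are the standard inhomogeneous weights. Indeed, if $\gamma(w)=(1-\alpha w)(1-\alpha'w)$ with $\alpha\ne\alpha'$, then the usual multiplicative row and column parameters are the values of $(1-\alpha w)/(1-\alpha'w)$ at $w=1/x$ and at $w=\beta_j$.

For any $X,Y$, let $W^\beta(X,Y)$ be the row of vertices $L^{\beta_j}$ with side labels $0$, where column $j$ is divided by $1-\beta_jX$ if $j>0$ and by $1-\beta_jY$ if $j\le0$. For $X=x$ and $Y=x-c$ this is the transfer matrix of \eqref{eq:inhom}. Let $B^\beta(w)$ be the row with side labels $(0,1)$ and weights \eqref{eq:Rwt}, where column $j$ is divided by $S(w,\beta_j)$. Neither matrix depends on the choice of a large window.

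\begin{theorem}\label{th:col}
\textup{(a)} Let $\varepsilon$ be a formal variable and let $\beta_j\in\varepsilon\C$. There are operators $\Sigma^\beta$ and $J^\beta_q$ $(q\ne0)$ on $\F[[\varepsilon]]$ that reduce to $\Sigma$ and $J_q$ modulo $\varepsilon$, such that the $J_q^\beta$ commute with $\Sigma^\beta$, satisfy the Heisenberg relations, and give
\[
W^\beta(X,Y)=\exp\sum_{q\ge1}\frac{X^q-Y^q}{q}J^\beta_q,\qquad
B^\beta(w)=\Sigma^\beta\exp\sum_{q\ge1}\frac{w^q}{q}J^\beta_{-q}.
\]

\textup{(b)} Let the $\beta_j$ be arbitrary complex numbers. For $q\ge1$, define operators $J_q^\beta$ on $\F$ by \eqref{eq:J}, with $W^\beta$ in place of $W$. They commute, and the first identity in \textup{(a)} holds whenever $|\beta_jX|<1$ and $|\beta_jY|<1$ for all $j$.
\end{theorem}

\begin{proof}
(a) The first and fourth weights in \eqref{eq:Rwt} lie in the ideal $(w,\varepsilon)$. By the count in Lemma~\ref{lem:dict}, $B^\beta(w)\ket P$ is a finite sum modulo each power of this ideal. Likewise the coefficients of $K_I(w)\ket P$ lie in $(w,\varepsilon)^{N-\max P}$. Lemma~\ref{lem:finite} was proved for arbitrary $\beta_j$. So the proof of Proposition~\ref{prop:comm} shows that the $B^\beta(w)$ commute with each other and that
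\[
W^\beta(X,Y)B^\beta(w)=\frac{1-wY}{1-wX}\,B^\beta(w)W^\beta(X,Y).
\]
Put $\Sigma^\beta=B^\beta(0)$. It reduces to $\Sigma$ modulo $\varepsilon$, so it is invertible. It commutes with $W^\beta$ and with $B^\beta(w)$. Define $J^\beta_{-q}$ by the second identity of the theorem.

Our normalization makes $W^\beta$ fix $\ket\emptyset$, and hence also $(\Sigma^\beta)^\ell\ket\emptyset$. Letting $p_q$ act on the latter vector as $J^\beta_{-q}$ gives a map $\Theta^\beta:\Lambda[[\varepsilon]]\to\F_\ell[[\varepsilon]]$. It reduces to $\Theta$ modulo $\varepsilon$, so it is bijective. As in the proof of Theorem~\ref{th:one}, it identifies $W^\beta$ with the substitution $p_q\mapsto p_q+X^q-Y^q$. It therefore identifies the operators $J_q^\beta$ defined by \eqref{eq:J} with $q\,\partial/\partial p_q$.

(b) Apply (a) to the parameters $\varepsilon\beta_j$, and expand in powers of $X$ and $Y$. Every matrix entry of every coefficient is a polynomial in $\varepsilon$, so we may set $\varepsilon=1$. All the operators preserve the finite-dimensional spaces $\F_I$. On such a space $\sum_qJ_q^\beta X^{q-1}$ is a rational function of $X$, with poles only at finitely many of the points $1/\beta_j$. This gives the convergence.
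\end{proof}

\begin{remark*}
Some completion is unavoidable in part (a). The operator $J_1^\beta$ is triangular, and its diagonal entry at $P$ is $\sum_{j\in P,\,j>0}\beta_j-\sum_{j\notin P,\,j\le0}\beta_j$. If the $\beta_j\in\C$ are linearly independent over $\mathbb Q$, these entries are distinct, so $\F$ has a basis of eigenvectors. Any commutator with $J_1^\beta$ has zero diagonal in that basis. Hence no operator on $\F$ itself can serve as $J^\beta_{-1}$.
\end{remark*}

\section*{Appendix -- Vertex operators and Jacobi-Trudi type identities}

In \cite{BS} the skew $\tau$-functions are computed by Wick's theorem, which does not apply to the deformed currents. We use a vertex operator instead. We return to $\beta_j=0$, and define on $\F_\ell$
\[
V(w)=\sum_{k\in\Z}V_kw^k=w^{\ell+1}\,\Sigma\,\Gamma_-(w)\,\Gamma_+(1/w)^{-1}\,\Gamma_+(\delta-\kappa w).
\]
Up to the power of $w$, this is the quotient $BA^{-1}$ familiar from the inverse scattering method \cite{KBI}. It has the shape of Jing's Hall-Littlewood vertex operator \cite{Jing}, with the dilation $X\mapsto tX$ replaced by $X\mapsto\delta-\kappa/X$.

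\begin{proposition}\label{prop:V}
If $k>\max P$, then $V_k\ket P=\psi^*_k\ket P$.
\end{proposition}

\begin{proof}
Let $P$ have charge $\ell$, and let $I$ be a window for $P$ with right end $N=\max P$. Let $A$ be the transfer matrix of the row with $x=1/w$ and $y=\kappa w$. Then $V(w)=w^{\ell+1}\Sigma\Gamma_-(w)A^{-1}$, and $\xi=A^{-1}\ket P$ lies in $\F_I$. Sort the terms of $\Sigma\Gamma_-(w)\xi$ according to where the entering path stops:
\[
\Sigma\Gamma_-(w)\xi=\sum_{k>N}w^{k-\ell-1}\psi_k^*A\xi+B_I(w)\xi .
\]
It remains to show that $w^{\ell+1}B_I(w)\xi$ contains no power of $w$ above $w^N$.

In \eqref{eq:exch} take $k=0$ and $X=x$, so that $a_0^w=0$. Cancel the factor $x-Y$, and then set $Y=x$. Since $W_0(x,x)=1$, we obtain $wB_I(w)=W_1(x,x)K_I(w)$. Also $K_I(w)\xi=w^{N-\ell}A\xi$, because $I$ contains $N-\ell$ empty sites. Hence
\[
w^{\ell+1}B_I(w)\xi=w^N\,W_1(x,x)\ket P .
\]
The entries of $W_1(x,x)$ are polynomials in $x=1/w$, which proves the claim.
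\end{proof}

Below, $1/S(w_i,w_j)$ is expanded as a power series, and $\big|_{\lambda}$ denotes the coefficient of $\prod_iw_i^{\lambda_i+n-i}$.

\begin{theorem}\label{th:JT}
Let $\lambda$ and $\mu$ have at most $n$ parts. Then
\[
\ket\lambda=\Bigg[\prod_{i<j}\frac{w_i-w_j}{S(w_i,w_j)}\ \Gamma_-(w_1)\cdots\Gamma_-(w_n)\ket\emptyset\Bigg]\Bigg|_\lambda
\]
and
\[
\braket{\mu|e^{H[t]}|\lambda}=\sum_{\sigma\in S_n}\sgn(\sigma)\Bigg[\prod_{i<j}\frac{S(w_{\sigma(i)},w_{\sigma(j)})}{S(w_i,w_j)}\prod_{i=1}^nw_{\sigma(i)}^{\mu_i+n-i}\,h(w_i)\Bigg]\Bigg|_\lambda .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:V}, $\ket{\lambda;n}=V_{k_1}\cdots V_{k_n}\ket\emptyset$ with $k_i=\lambda_i+n-i+1$. In the product $V(w_1)\cdots V(w_n)\ket\emptyset$, move each $\Gamma_+$ to the right. By Proposition~\ref{prop:comm} and \eqref{eq:W}, each pair $i<j$ contributes $(1-w_j/w_i)/S(w_i,w_j)$. The charges contribute $\prod_iw_i^{n-i+1}$. This gives the first formula. For the second, apply $\bra\mu e^{H[t]}$ and use \eqref{eq:eig} and Lemma~\ref{lem:bethe}.
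\end{proof}

The first formula writes every configuration of charge zero as an explicit polynomial in the charges $J_{-q}$ of the XXZ chain, applied to the domain wall $\ket\emptyset$. In the second, $S$ is symmetric when $\delta=0$, so the ratio disappears and the Jacobi-Trudi determinant $\det(h_{\lambda_j-\mu_i-j+i})$ remains. For general $\delta$, the specialization $t_q=\frac1q\sum_i\left(x_i^q-(x_i-c_i)^q\right)$ gives the partition function of any number of rows with invariants $\delta,\kappa$, top boundary $\lambda$ and bottom boundary $\mu$. In this form it is a Fock space version of the Bethe ansatz formulas of Tracy and Widom \cite{TW} and of Borodin, Corwin and Gorin \cite{BCG}.

\end{document}
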